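\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\del}{\partial}
\newcommand{\Si}{\Sigma}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\ws}{\mathbf{w}}
\newcommand{\zs}{\mathbf{z}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\HF}{\mathit{HF}}
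\newcommand{\HFK}{\mathit{HFK}}

\begin{document}

\title{Moving basepoints in link Floer homology over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a component of a multi-pointed oriented link in a closed oriented three-manifold. We prove that moving the basepoints once around $K$ acts as $\Id+\Psi\Phi$ on the full link Floer complex, with integer coefficients and one variable for each basepoint. Modulo two, the formula is due to Sarkar and Zemke, and the map is an involution. Over the integers it has infinite order for every alternating knot other than the $(2,2n+1)$ torus knots.
\end{abstract}

\maketitle

\section{Introduction}

Link Floer homology \cite{OSknots,Ras,OSlinks} is an invariant of links with basepoints, and the mapping class group of the pointed link acts on it \cite{JTZ}. Each link component $K$ contributes an element $\si$ of this group: the positive Dehn twist along $K$, which carries the basepoints once around $K$ in the direction of its orientation.

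Sarkar \cite{Sar} computed the action $\rho(\si)$ on the associated graded complex of a link in $S^3$, over $\F_2$, and conjectured the same formula for all three-manifolds. Zemke \cite[Theorem B]{Zquasi} proved the conjecture, again over $\F_2$. His theorem covers the full complex and any number of basepoints, with the $z$-variables on each component identified. In both settings $\rho(\si)$ is an involution, so the even powers of $\si$ are invisible. Abouzaid and Manolescu \cite{AM} have since proved that link Floer homology is natural over $\Z$. In this paper we compute the action over $\Z$.

Let us specify the version that we use. Let $(L,\ws,\zs)$ be a multi-pointed oriented link in a closed connected oriented three-manifold $Y$, and put
\[R=\Z[U_w,V_z\mid w\in\ws,\ z\in\zs].\]
We work with the full, possibly curved, complex over $R$. The hat, minus and infinity versions, over any coefficient ring, are obtained by changing the base ring. Moduli spaces are oriented by the Lie group Spin structures on the Heegaard tori. Define $\Phi$ and $\Psi$ by differentiating the matrix entries of the differential:
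\[\Phi=\sum_{w\in K}\frac{d\del}{dU_w},\qquad \Psi=\sum_{z\in K}\frac{d\del}{dV_z}.\]
Our main theorem is as follows.

\begin{thm}\label{thm:main}
For every multi-pointed oriented link $L\subset Y$, every $\mathrm{Spin}^c$ structure on $Y$, and every component $K$ of $L$, there is an $R$-linear chain homotopy
\[\rho(\si)\simeq\Id+\Psi\Phi.\]
Consequently $\rho(\si)^q\simeq\Id+q\Psi\Phi$ for all $q\in\Z$.
\end{thm}

The order of the factors now matters, since $\Phi\Psi\simeq-\Psi\Phi$. Two conventions enter the statement. The sign convention for $\del$ is fixed after Lemma~\ref{lem:curvature}. The overall sign of $\rho(\si)$ is fixed in Section~\ref{sec:twist}, by requiring that the two handlebodies be treated alike. We have not compared this rule with the normalization by coupled Spin structures in \cite{AM}. A different normalization of the transition maps can only replace $\rho(\si)$ by $-\rho(\si)$, which does not affect Theorems~\ref{thm:alt} and~\ref{thm:sym}.

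The idea of moving basepoints by creating and removing others is Sarkar's. The algebra of our proof is modeled on Zemke's calculus of quasi-stabilizations, derivatives and band maps \cite{Zquasi,Zlink}. That calculus rests on mod two counts of holomorphic curves in stabilized diagrams \cite{OSlinks,MO,Zgraph,Zquasi}. We arrange the argument so that only one kind of count is needed, and we carry out that count with signs. To do so we view the stabilized tori as circle bundles in the normal bundle of a divisor, in the spirit of Biran and Khanevich \cite{BK}.

Section~\ref{sec:basics} reviews the Floer complexes, and Section~\ref{sec:twist} defines $\rho(\si)$. In Section~\ref{sec:candidate} we study $\Id+\Psi\Phi$, and in Section~\ref{sec:stab} we prove Theorem~\ref{thm:main}. In Section~\ref{sec:comp} we compute the action for alternating knots, bound the orders of their symmetries, and deduce an integral formula for the action of $\pi_1(Y)$ on $\CF^-(Y)$.

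\section{Heegaard Floer basics, with signs}\label{sec:basics}

A \emph{complex} is a free $\Z/2$-graded module with an odd endomorphism $\del$ whose square is a scalar. We write $|x|$ for the parity of $x$, and $[\,\cdot\,,\cdot\,]$ for the graded commutator. A chain map $G$, even or odd, satisfies $[\del,G]=0$. Tensor products follow the Koszul rule, and all homotopies are linear over the base ring.

Let $\Si$ be a closed oriented surface of genus $g\geq3$, with two sets $\ws,\zs$ of $k$ basepoints each. We write $X_b$ for the variable of a basepoint $b$ of either type. An \emph{attaching set} $\ga$ consists of $n=g+k-1$ disjoint circles which cut $\Si$ into $k$ planar pieces, each containing one $w$ and one $z$. Let $\omega_\ga$ be the sum of the monomials $U_wV_z$ of these pieces. Two attaching sets are \emph{equivalent} if they are related by isotopies and handleslides avoiding the basepoints. This happens exactly when they define the same handlebody with the same trivial tangle.

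We orient the torus $\T_\ga\subset\Sym^n(\Si)$ and give it the \emph{Lie structure}, the Spin structure defined by a translation invariant framing. Holomorphic polygons then acquire signs as in \cite[Sections 11--12]{Sei}; see also \cite{AM}. The $R$-module $\CF(\ga,\ga')$ is generated by the orientation lines of the points of $\T_\ga\cap\T_{\ga'}$, and
\[\del x=\sum_y\sum_{\substack{\vphi\in\pi_2(x,y)\\ \mu(\vphi)=1}}\#\wh{\mc M}(\vphi)\prod_bX_b^{n_b(\vphi)}\,y.\]
Such counts depend only on the regions in which the basepoints lie, and we freely move basepoints within their regions.

A diagram $(\Si,\al,\be,\ws,\zs)$ represents a link, oriented from $z$ to $w$ in the $\al$-handlebody and from $w$ to $z$ in the $\be$-handlebody. Fix $\mf s\in\mathrm{Spin}^c(Y)$. Once $\zs$ is forgotten, every tuple of attaching sets below consists of sets equivalent to $\al$ followed by sets equivalent to $\be$. We use the generators with $\mf s_{\ws}(x)=\mf s$ for mixed pairs, and those in the torsion $\mathrm{Spin}^c$ structure for the other pairs. All tuples are taken to be strongly admissible, which is arranged by winding. Thus there are finitely many non-negative classes with index below any given bound.

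We use the following standard facts. See \cite[Sections 6--9]{OS}, \cite[Section 9]{JTZ} and \cite{OSlinks,Zlink} for the constructions, and \cite{AM} for the signs.

\begin{enumerate}
\item[(F1)] Counting triangles gives an even chain map $\CF(\ga_0,\ga_1)\otimes\CF(\ga_1,\ga_2)\to\CF(\ga_0,\ga_2)$. This product is associative up to homotopy.
\item[(F2)] If $\ga$ and $\ga'$ are equivalent, then $\del^2=0$ on $\CF(\ga,\ga')$. For the relative grading $\delta=\frac12(\gr_\ws+\gr_\zs)$, the highest non-zero homology group is $\Z$. We call its two generators \emph{top classes}. Products of top classes are top classes. If $\ga'$ is a small Hamiltonian translate of $\ga$, meeting it minimally, then the highest intersection point gives the continuation class. This is a top class, and it acts as a unit.
\item[(F3)] Multiplying on the left and right by top classes gives homotopy equivalences, the \emph{transition maps}, which we denote by $F$. They include the maps for changing the almost complex structure. If a diffeomorphism $f$ of $\Si$ is isotopic to the identity relative to the basepoints, then $f_*$ is a transition map.
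\end{enumerate}

By (F1) and (F2), transition maps are unique, closed under composition and compatible with products, all up to homotopy and an overall sign.

The particular choice of Spin structure enters these facts only in the handleslide case of (F2), where one needs a handleslide to match Lie structures. One way to see this is that the two $2$-tori involved in a handleslide are Hamiltonian isotopic \cite{Per}, and the Lie structure is the only non-bounding Spin structure on a $2$-torus.

\begin{lem}\label{lem:curvature}
There is a universal sign $\kappa$ such that $\del^2=\kappa(\omega_\ga-\omega_{\ga'})$ on $\CF(\ga,\ga')$.
\end{lem}

\begin{proof}
If $k=1$, both sides vanish. If $k>1$, the ends of the index two moduli spaces give $\del^2=W_\ga-W_{\ga'}$, where $W_\ga$ counts index two disks on $\T_\ga$ through a given point. The domains of these disks are the pieces of $\Si\setminus\ga$ \cite[Theorem 5.5]{OSlinks}. If a piece is a disk, its curves are products of a Riemann map with constants, so its coefficient is a universal sign $\kappa$. By (F2), $W_\ga$ depends only on the equivalence class of $\ga$. Finally, any given piece can be turned into a disk by handleslides.
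\end{proof}

Multiplying $\del x$ by $(-1)^{|x|}$ and $x\cdot y$ by $(-1)^{|x||y|}$ preserves (F1)--(F3) and reverses $\kappa$. We use the convention in which $\kappa=1$, so that
\begin{equation}\label{eq:curv}
\del^2=\omega_\al-\omega_\be\qquad\text{on }\CF(\al,\be).
\end{equation}
In the other convention, the formula of Theorem~\ref{thm:main} reads $\Id+\Phi\Psi$.

\section{The action of the twist}\label{sec:twist}

Let $K$ carry $2m$ basepoints. We compute $\rho(\si)$ in a diagram \emph{adapted} to $K$. Such a diagram contains an oriented embedded circle $C$ which passes through the basepoints of $K$ in order, and through no others. The arcs of $C$ from a $z$ to the next $w$ miss $\al$, and the remaining arcs miss $\be$.

If $m=1$, we also require that each of $\al$ and $\be$ be isotopic to a set meeting $C$ once. Such diagrams exist \cite[Section 3]{Sar}. If $m>1$, we use the diagrams obtained from these by special stabilizations along $C$ at $w$-basepoints (Subsection~\ref{sub:circle}).

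The twist $\si$ preserves $\Si$ and pushes the basepoints once around $C$. We represent it by two opposite Dehn twists, one on each side of $C$, so that it is the identity near $C$. Then $\rho(\si)=F\si_*$. This defines $\rho(\si)$ up to sign, and we now fix the sign.

Let $f$ be an orientation preserving diffeomorphism of $\Si$ which permutes the basepoints, and suppose that $f\ga$ is equivalent to $\ga$. Give $\T_{f\ga}$ the pushed forward orientation and Spin structure. A \emph{lift of $f$ at $\ga$} is one of the two top classes of $\CF(\ga,f\ga)$. The labels $w$ and $z$ play no part in this notion. Lifts have the following formal properties.
\begin{itemize}
\item If $E$ is a top class of $\CF(\ga,\ga')$, then $\Theta\mapsto E^{-1}\cdot\Theta\cdot f_*E$ identifies the lifts at $\ga$ with those at $\ga'$, independently of the sign of $E$.
\item Continuation identifies the lifts of isotopic diffeomorphisms. This is canonical, as the components of the diffeomorphism group are contractible.
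\item Lifts $\Theta$ of $f$ and $\Theta'$ of $f'$ compose to the lift $\Theta\cdot f_*\Theta'$ of $ff'$.
\item A diffeomorphism $\psi$ carries lifts of $f$ at $\ga$ to lifts of $\psi f\psi^{-1}$ at $\psi\ga$.
\end{itemize}
A choice of lifts $\Theta_\al,\Theta_\be$ at $\al$ and $\be$ fixes the sign of $Ff_*$, through the formula
\begin{equation}\label{eq:action}
x\longmapsto(-1)^{|x||\Theta_\be|}\,\Theta_\al\cdot f_*x\cdot\Theta_\be^{-1}.
\end{equation}

An \emph{exchange} is an orientation preserving diffeomorphism $\psi$ of $(\Si,\ws\cup\zs)$ which preserves the oriented circle $C$, sends each basepoint on $C$ to the previous one, and sends $\al$ to a set equivalent to $\be$. It commutes with $\si$ up to isotopy.

Exchanges exist when $m=1$. Indeed, up to equivalence, each of $\al$ and $\be$ consists of a cut system meeting $C$ in one point, together with $k-1$ small circles around pairs of basepoints off $C$. Any two such configurations are diffeomorphic.

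We define $\rho(\si)$ by \eqref{eq:action}, with $\Theta_\al$ either lift of $\si$ and
\[\Theta_\be=\psi_*\Theta_\al.\]
Any diffeomorphism invariant rule for choosing lifts, applied to both handlebodies, satisfies this condition. Lemma~\ref{lem:sign} will show that exchanges exist for all $m$ and that the choice of $\psi$ is immaterial.

On other diagrams, $\rho(\si)$ is obtained by conjugating with a change of diagram map. By Lemma~\ref{lem:alg} below, the formula of Theorem~\ref{thm:main} is preserved by every $R$-linear homotopy equivalence. So it is enough to treat adapted diagrams, and the proof needs no naturality beyond (F1)--(F3).

\section{The candidate}\label{sec:candidate}

Consider $\CF(\ga,\ga')$, and put $\omega=\omega_\ga-\omega_{\ga'}$. A subscript $b$ on $\omega$, or on a matrix, denotes the derivative with respect to $X_b$. Let $D_b=\del_b$. Whenever we identify variables, $D_b$ is computed before the identification. The following lemma is the signed form of results in \cite[Section 4]{Sar} and \cite[Section 3]{Zquasi}.

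\begin{lem}\label{lem:alg}
We have
\[[\del,D_b]=\omega_b,\qquad [D_b,D_{b'}]=\omega_{bb'}-[\del,\del_{bb'}],\qquad D_b^2=-[\del,\tfrac12\del_{bb}].\]
If $G$ is an $R$-linear chain map, then $[D_b,G]=-[\del,G_b]$. In particular, up to homotopy, $D_b$ commutes with transition maps in the graded sense, and satisfies the Leibniz rule for products.
\end{lem}

\begin{proof}
Differentiate $\del^2=\omega$ once and twice, and differentiate $[\del,G]=0$ once. Note that $\omega_{bb}=0$ and that $\frac12\del_{bb}$ has integer coefficients. For the Leibniz rule, take $G$ to be the product map.
\end{proof}

\begin{lem}\label{lem:unipotent}
The maps $\Phi$ and $\Psi$ are odd chain maps of $\CF(\al,\be)$. Up to homotopy, they anticommute with every $D_b$ and square to zero. Hence $(\Psi\Phi)^2\simeq0$, and $(\Id+\Psi\Phi)^q\simeq\Id+q\Psi\Phi$ for all $q\in\Z$.
\end{lem}

\begin{proof}
If the basepoints of $K$ are $z_1,w_1,\dots,z_m,w_m$ in order, they contribute $\sum_iV_{z_i}(U_{w_i}-U_{w_{i-1}})$ to $\omega$. So $\omega$ is annihilated by the derivations $\sum_id/dU_{w_i}$ and $\sum_id/dV_{z_i}$. Repeat the previous proof with these derivations; half the square of each is again an integral operator.
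\end{proof}

\section{Stabilized diagrams}\label{sec:stab}

\subsection{Adding a small circle}\label{sub:circle}

For $a\in\C$, consider the counterclockwise curve
\[s(a)=\{y\in\C^*\mid \log|y|=\operatorname{Re}(\bar ay)/|y|\}.\]
It is the graph of an exact one-form in $\C^*=T^*S^1$. It encloses $0$ and, if $\operatorname{Re}a\ne0$, exactly one of $\pm1$.

Two such curves meet in two points $\theta^\pm$. They bound two bigons in $\C^*$, which we call \emph{lunes}, both going from $\theta^+$ to $\theta^-$. For the Lie structures the lunes have opposite signs. The point $\theta^+$ is even, and we orient it as the continuation class. For three generic curves we then have $\theta^+\cdot\theta^+=\theta^+$. The \emph{small triangle} giving this product is either the region inside the second curve only, or the region inside the first and third curves only.

Let $(\ga_0,\dots,\ga_r)$ be an admissible tuple, with $r\in\{1,2\}$. Let $\Delta\subset\Si$ be a holomorphic coordinate disk, with center $c$, disjoint from all the curves. Choose generic $a_0,\dots,a_r$ and a small $\ep>0$. Put
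\[s_i=\ep\, s(a_i)\subset\Delta,\qquad \wt\ga_i=\ga_i\cup s_i.\]
The \emph{central region} is the one containing $c$. We add basepoints in one of two ways.
\begin{itemize}
\item In a \emph{free stabilization}, the old basepoints lie outside all the $s_i$. We put a new $w$ and a new $z$ in the central region.
\item In a \emph{special stabilization}, an old basepoint $b\in\Delta$ is replaced by $b_-=-\ep$, $c$ and $b_+=\ep$. The points $b_\pm$ have the type of $b$, and $c$ has the other type. If $r=2$, we require $s_1$ to enclose the same basepoints as $s_0$ or as $s_2$. The small triangle then contains no basepoint.
\end{itemize}
A special stabilization in which all the circles enclose the same basepoints is also a free one. A special stabilization of an adapted diagram is \emph{along $C$} if $C\cap\Delta$ is the positively oriented real axis, the new $\al$-circle encloses the new arc from a $z$ to a $w$, and the new $\be$-circle encloses the other new arc.

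Let $\wt R$ be the ring of the stabilized diagram. In the free case put $\ol R=\wt R$. In the special case put $u=X_{b_+}-X_{b_-}$ and $\ol R=\wt R/(u)$, and send $X_b$ to $X_{b_\pm}\in\ol R$. Define an $\ol R$-linear map from the old complexes to the new ones by
\[I(x)=x\theta^+.\]

\begin{prop}\label{prop:stab}
The stabilized tuple is admissible. For small $\ep$ and suitable almost complex structures, the following hold.
\begin{enumerate}
\item Over $\ol R$, we have $\del I=I\del$ and $I(x)\cdot I(y)=I(x\cdot y)$.
\item Over $\wt R$, the element $\del(x\theta^+)$ does not involve the variables of the central region. Its $\theta^-$-component is $\pm u\,x\theta^-$ if the two circles enclose different basepoints, and is zero otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
Write $M=\Sym^n(\Si)$ and $\wt M=\Sym^{n+1}(\Si)$. Let $P$ be the strip if $r=1$, and the triangle if $r=2$.

\emph{\textbf{Step 1}: Homotopy classes.} Let $\wt\vphi$ be a class all of whose inputs use $\theta^+$. Put $\ell=0$ if its output uses $\theta^+$, and $\ell=1$ otherwise. Its multiplicities outside $\Delta$ define a class $\vphi$ in the old diagram. Let $d$ be the multiplicity of $\vphi$ on $\Delta$, and let $E_i$ be the disk bounded by $s_i$. As domains,
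\[\wt\vphi=\vphi+\vphi_0+\sum_ie_iE_i,\qquad n_c(\wt\vphi)=d+\sum_ie_i.\]
Here $\vphi_0$ is the constant bigon or the small triangle, followed by a lune if $\ell=1$.

The pair $(\vphi,\vphi_0)$ has intersection number $d$ with the ramification divisor of the sum map $M\times\Si\to\wt M$. So $\vphi+\vphi_0$ has index $\mu(\vphi)+\ell+2d$. Each $E_i$ has index two, and therefore
\begin{equation}\label{eq:index}
\mu(\wt\vphi)=\mu(\vphi)+2n_c(\wt\vphi)+\ell.
\end{equation}
For other inputs, this holds up to a bounded error. A bound on the index of a non-negative class thus leaves finitely many choices for $\vphi$ and $n_c$. Non-negativity bounds each $e_i$ from below, and their sum is then fixed. This proves admissibility.

Suppose that $n_c=\ell=0$. In the special case each $E_i$ contains exactly one of $b_\pm$, so
\[n_{b_+}(\wt\vphi)+n_{b_-}(\wt\vphi)=2d+\sum_ie_i=d.\]
Hence in both cases $\wt\vphi$ and $\vphi$ have the same weight in $\ol R$.

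\emph{\textbf{Step 2}: The degeneration.} Let $J$ be a generic domain dependent almost complex structure on $M$, close to the standard one. We take it to be standard outside a compact subset of a small neighborhood $Q$ of the tori. The tuples in $Q$ have distinct entries, none of which lies in $\Delta$.

Define $\wt J$ on $Q\times\Delta\subset\wt M$ to be $J^\zeta\times i$ over the point $\zeta\in\Delta$, where $J^\zeta$ interpolates from $J$ near $c$ to the standard structure near $\del\Delta$. Elsewhere let $\wt J$ be standard. The divisor $Z=c+M\subset\wt M$ is then a copy of $(M,J)$ with $\wt J$-holomorphic local equations, namely the products of the coordinates of the entries near $c$. So the line bundle $\mc O(Z)$ and its canonical section $e$ are $\wt J$-holomorphic.

Over a triangle, we also allow the complex structure of $\Si$ to vary outside $\Delta$. Then $M$ and $\wt M$ are bundles over $P$, and polygons are sections. Using a partition of unity, choose the connection so that it does not move entries lying in $\Delta$. The local equations of $Z$ remain holomorphic, and the argument below is unchanged.

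In the total space of $\mc O(Z)$, consider the smooth family of hypersurfaces
\[M_\ep=\{(\xi,y)\mid e(\xi)=\ep y\}.\]
For $\ep>0$, $M_\ep$ is a copy of $\wt M$, while $M_0$ is the normal bundle $N$ of $Z$. In the trivialization of $\mc O(Z)$ over $Q\times\Delta$ given by $\zeta$, the tori $\T_{\wt\ga_i}\subset M_\ep$ converge smoothly to $\T_{\ga_i}\times s(a_i)\subset N$.

Compactify $\mc O(Z)$ to a $\mathbb P^1$-bundle. Take a large multiple of a K\"ahler form on $\wt M$ which is a product near the tori \cite{Per}, and add the Fubini--Study form of a metric which is trivial near the tori. This is a taming form for which all our tori are isotropic. So curves in a fixed class have bounded energy, and Gromov compactness applies in this bundle as $\ep\to0$.

\emph{\textbf{Step 3}: Limits.} Let $\mu(\wt\vphi)=2-r$. Suppose that $\wt\vphi$ has holomorphic representatives, possibly broken, for a sequence $\ep\to0$, and project their limit to $\wt M$. The components with boundary land in $Z$, where they form a broken polygon with disk bubbles. The other components are spheres. Outside $\Delta$, the domains of all these add up to $\vphi$.

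The domain of a non-constant disk or sphere is a non-empty sum of pieces of some $\Si\setminus\ga_i$, so it contributes at least two to $\mu(\vphi)$. By \eqref{eq:index} and the regularity of $J$, only two possibilities remain:
\begin{enumerate}
\item[(a)] $r=1$, $\ell=1$, $n_c=0$, and $\vphi$ is constant;
\item[(b)] $\ell=n_c=0$, and the projected limit is a single rigid polygon $v$ in the class $\vphi$.
\end{enumerate}
In case (a), the curve is the product of a constant with a lune. The two lunes have opposite signs. They contain $b_+$ and $b_-$, one each, if the circles enclose different basepoints, and they contain no basepoints otherwise. This proves (2).

In case (b), the limit has no component in the zero section or in the infinity section. Its intersection numbers with these sections are $n_c=0$ and $0$, so it misses both. It therefore consists of a nowhere vanishing holomorphic section of $v^*N$, together with possibly some lunes in the fibers over the corners.

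Let $Z'\subset M$ be the divisor of tuples containing $c$, and put $\mathbf d=v^{-1}(Z')\in\Sym^d(P)$. Where $Z$ has the equation $\zeta_0\zeta_1\cdots\zeta_j=0$, the two fiber coordinates $\zeta_0/\ep$ and $\zeta_0\cdots\zeta_j/\ep$ on $N$ differ by the factor $\zeta_1\cdots\zeta_j$, which is a local equation of $Z'$. Hence a nowhere vanishing section of $v^*N$ is the same thing as a meromorphic function $f$ on $P$ with no zeros and with polar divisor $\mathbf d$. The boundary conditions for $f$ are the curves $s(a_i)$.

No lune can be attached at the output, since lunes end at $\theta^-$. If one is attached at an input, then $f$ has an input $\theta^-$ and output $\theta^+$. Such polygons in $\mathbb P^1$ are automatically regular and form a manifold of dimension less than $2d$. The map $v\mapsto\mathbf d$ is a submersion on the universal moduli space, so for generic $J$ the divisor $\mathbf d$ is not the polar divisor of any of them. Thus no lunes occur.

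\emph{\textbf{Step 4}: Signs.} Let $f$ be such a section over $v$, with all corners at $\theta^+$. Its linearized operator in $N$ is an extension of the operator of $v$ by the vertical operator. The latter has rank one and index zero, so it is invertible. Thus $f$ is a regular curve in $M_0$. By the implicit function theorem it deforms uniquely to $M_\ep$, keeping its sign. By Step 3, this accounts for all the curves in case (b).

The Lie structure on $\T_{\ga_i}\times s(a_i)$ is the sum of the Lie structures of the factors, and the vertical corners are even. So the sign of $f$ is the sign of $v$ times the sign of the vertical operator. We claim that, for fixed $v$, the vertical signs add up to $1$.

Choose a smooth function $B\colon P\to\C$ which is holomorphic near $\mathbf d$, has zero divisor $\mathbf d$, has modulus one on $\del P$, and equals $1$ on the ends. Then $f'=Bf$ maps $P$ to $\C^*$ and solves
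\[\bar\del\log f'=\nu,\qquad \nu=\bar\del B/B,\]
where $\nu$ is smooth and compactly supported. At a point $p$ of the $i$-th side, its boundary condition is $s(B(p)a_i)$. Rotations preserve the Lie structures, so passing from $f$ to $f'$ preserves the vertical signs.

This is an inhomogeneous Floer equation in $T^*S^1$ with moving exact boundary conditions. Deform $(\nu,B(p)a_i)$ linearly to $(0,a_i)$, and perturb the path to make it generic. The maximum principle bounds $\log|f'|$, while exactness bounds the energy and excludes bubbling. The only breaking is that of a lune at an input, and the two lunes cancel. So the signed count does not change. At the end of the deformation it counts the constant strip, or the product $\theta^+\cdot\theta^+=\theta^+$. It is therefore $1$, as claimed.

Together with the comparison of weights in Step 1, this proves (1). The classes that we considered have no broken representatives for small $\ep$. So a further small perturbation of $\wt J$, making it regular for all other classes, does not alter these counts.
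\end{proof}

Each argument below involves finitely many tuples, and we take $\ep$ small enough for all of them.

\subsection{Changing the diagram}

Suppose that $\ga_0$ and $\ga_1$ are equivalent, and that $s_0$ and $s_1$ enclose the same basepoints. Then $\wt\ga_0$ and $\wt\ga_1$ are equivalent, since an isotopy across the new basepoints becomes a handleslide over the new circle.

\begin{lem}\label{lem:natural}
In this situation $I$ takes top classes to top classes. Consequently $FI\simeq\pm IF$ for the transition map between any two equivalent diagrams which miss $\Delta$ and are stabilized in the same way.
\end{lem}

\begin{proof}
Let $\ga_2$ be a small translate of $\ga_0$, and let $\Theta\in\CF(\ga_0,\ga_1)$ and $\Theta'\in\CF(\ga_1,\ga_2)$ be top classes. By Proposition~\ref{prop:stab}, $I(\Theta)$ and $I(\Theta')$ are homogeneous cycles with product $I(\Theta\cdot\Theta')$. Up to sign, this is the highest intersection point of $\T_{\wt\ga_0}$ with a small translate, so it is a top class. By (F2), both factors must then lie in the top degree and generate it. The second claim follows by applying Proposition~\ref{prop:stab} to the products which define $F$.
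\end{proof}

\subsection{The overall sign}

When $m=2$, let $\tau$ be the diffeomorphism which pushes each basepoint two places forward along $C$. It extends over both handlebodies and their tangles, and $\tau^2$ is isotopic to $\si$. Put $t=F\tau_*$. This map permutes the variables, and it is defined up to sign.

\begin{lem}\label{lem:sign}
Every adapted diagram has an exchange, the lifts of $\si$ are even, and $\rho(\si)$ does not depend on the exchange. Furthermore:
\begin{enumerate}
\item for a special stabilization along $C$ at a $w$-basepoint, $\rho(\si)I\simeq I\rho(\si)$ over $\ol R$;
\item if $m=2$, then $t$ is even and $t^2\simeq\rho(\si)$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider a free stabilization of an attaching set $\ga$ in a small disk centered on $C$. By Lemma~\ref{lem:natural}, $I$ is a parity preserving bijection from the lifts of $\si$ at $\ga$ to those at $\wt\ga$. It preserves products and units, so it respects the identifications of Section~\ref{sec:twist}. It also commutes with diffeomorphisms which preserve $C$ and carry one stabilizing disk to another.

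Now stabilize specially at $w$. Viewing $b_-$ as the old point $w$, the set $\wt\al$ is a free stabilization of $\al$ just after $w$. Viewing $b_+$ as the old point, $\wt\be$ is a free stabilization of $\be$ just before $w$. An exchange $\psi$ takes the arc of $C$ after $w$ to the arc before $w$. After an isotopy it takes the first stabilization to the second, and so becomes an exchange of the new diagram.

This proves that exchanges exist. It also shows that $\Theta_\be=\psi_*\Theta_\al$ implies $I(\Theta_\be)=\psi_*I(\Theta_\al)$. For this pair of exchanges, (1) now follows from \eqref{eq:action} and Proposition~\ref{prop:stab}.

Next let $m=2$. The two lifts $\pm\Theta$ of $\tau$ have the same square $\Theta\cdot\tau_*\Theta$. This is a distinguished lift of $\si$, and it is even. A diffeomorphism preserving the oriented circle $C$ and the set of basepoints commutes with $\tau$ up to isotopy, so it preserves distinguished lifts. Hence, for any exchange, $\rho(\si)$ is computed by the distinguished lifts at $\al$ and $\be$. Computing $t$ by \eqref{eq:action}, with the lifts $\Theta$ and $\psi_*\Theta$, gives (2).

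For general $m$, two exchanges differ, up to isotopy, by a diffeomorphism which is the identity near $C$ and preserves the equivalence class of $\al$. Its action on lifts of $\si$ commutes with the bijections $I$. This action is trivial for $m=2$, and hence for all $m$. Evenness of the lifts follows in the same way.
\end{proof}

\subsection{Moving two basepoints}\label{sub:move}

Let $\mc H=(\Si,\al,\be,\ws,\zs)$ be an adapted diagram with just two basepoints $w,z$ on $K$. We consider three special stabilizations of $\mc H$ along $C$. In each, the basepoints of $K$ are $b_0,b_1,b_2,b_3$ in order, with indices modulo four and with the even ones of type $z$:
\[
\begin{array}{c|ccc}
 &\text{stabilized at}&(b_-,c,b_+)&\text{remaining point}\\ \hline
\mc G_0&w&(b_3,b_0,b_1)&b_2=z\\
\mc G_1&z&(b_0,b_1,b_2)&b_3=w\\
\mc G_2&w&(b_1,b_2,b_3)&b_0=z
\end{array}
\]
Thus $\mc G_2$ is $\mc G_0$ with its basepoints renamed. Write $X_j$ and $D_j$ for $X_{b_j}$ and $D_{b_j}$. The contribution of $K$ to \eqref{eq:curv} is
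\begin{equation}\label{eq:four}
X_0X_1-X_1X_2+X_2X_3-X_3X_0.
\end{equation}
We set $X_0=X_2=V_z$ and $X_1=X_3=U_w$. Then the $D_j$ are chain maps, and so are the stabilization maps $I_j\colon\CF(\mc H)\to\CF(\mc G_j)$.

For $j=0,1$, let $f_j$ be the diffeomorphism which slides the basepoints along $C$ from their places in $\mc G_j$ to their places in $\mc G_{j+1}$. It moves $b_j$ and $b_{j+1}$ forward along one arc of $C$, and it moves the other two points only slightly. Put $T_j=F(f_j)_*$. The equivalence needed to define $F$ is checked in the proof below.

\begin{lem}\label{lem:move}
For $j=0,1$, we have $I_{j+1}\simeq\pm T_jD_{j+1}I_j$.
\end{lem}

\begin{proof}
Take $j=0$. Let $\be'$ be a small translate of $\be$, and let $\Theta$ be the highest intersection point of $\T_{\be'}\cap\T_\be$. Stabilize the triple $(\al,\be',\be)$ specially at $w$, to get $(\ga_0,\ga_1,\ga_2)$, and at $z$, to get $(\ga'_0,\ga'_1,\ga'_2)$. We arrange that $(\ga_0,\ga_2)$ is $\mc G_0$, that $(\ga_0',\ga_2')$ is $\mc G_1$, and that in both triples the first two circles enclose $b_0$ and $b_1$.

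The pairs $(\ga_0,\ga_1)$ and $(\ga'_0,\ga'_1)$ are then free stabilizations of $(\al,\be')$, just after $w$ and just before $z$ respectively. Denote their stabilization maps by $S$ and $S'$. Let $\xi\in\CF(\ga_1,\ga_2)$ and $\xi'\in\CF(\ga_1',\ga_2')$ be the cycles $\Theta\theta^+$. By Proposition~\ref{prop:stab},
\begin{equation}\label{eq:factor}
I_0(x\cdot\Theta)=S(x)\cdot\xi,\qquad I_1(x\cdot\Theta)=S'(x)\cdot\xi',\qquad D_1S=0.
\end{equation}

After forgetting $b_0$ and $b_1$, the map $f_0$ is isotopic to the identity. So $f_0\ga_i$ is equivalent to $\ga'_i$ for $i=0,1$. For $i=2$, the slide can be taken to miss $\be$, and all four basepoints lie in one planar piece of $\Si\setminus\be$. Handlesliding the circle around $b_3,b_0$ over all the boundary components of this piece gives the circle around $b_1,b_2$. So $f_0\ga_2$ is equivalent to $\ga_2'$ as well.

We therefore have maps $T=F(f_0)_*$ for all three pairs, and they respect the product up to sign and homotopy. Let us compute their effect on the two factors in \eqref{eq:factor}.

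For the first factor, we may assume that $f_0$ carries the disk of $S$ to the disk of $S'$. Then Lemma~\ref{lem:natural} and (F3) give
\begin{equation}\label{eq:first}
TS\simeq\pm S'F(f_0)_*\simeq\pm S'.
\end{equation}

For the second factor, note that each lune of $(\ga_1,\ga_2)$ contains one basepoint. So the part of $\CF(\ga_1,\ga_2)$ of highest $\delta$-grading has basis $\Theta\theta^+,\Theta\theta^-$. The map $D_1$ is odd and preserves $\delta$, so Proposition~\ref{prop:stab}(2) gives $D_1\xi=\pm\Theta\theta^-$. Thus both basis elements are cycles, and the top homology is $\Z\oplus\Z$. The same holds for $(\ga_1',\ga_2')$.

The two summands are distinguished by $\gr_\ws$. The lunes of $(\ga_1,\ga_2)$ contain $w$-basepoints, so there $\Theta\theta^-$ has the larger $\gr_\ws$. The lunes of $(\ga_1',\ga_2')$ contain $z$-basepoints, so there $\xi'=\Theta\theta^+$ has the larger $\gr_\ws$. Since $T$ is a homotopy equivalence preserving both relative gradings,
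\begin{equation}\label{eq:second}
T(D_1\xi)=\pm\xi'.
\end{equation}

Combining the Leibniz rule with \eqref{eq:factor}--\eqref{eq:second}, we obtain homotopies of maps of $x$:
\begin{align*}
T_0D_1I_0(x\cdot\Theta)&\simeq T\big((-1)^{|x|}S(x)\cdot D_1\xi\big)\simeq\pm\, TS(x)\cdot T(D_1\xi)\\
&\simeq\pm\, S'(x)\cdot\xi'=\pm\, I_1(x\cdot\Theta).
\end{align*}
Here we have oriented the tori so that $T$ is even on $\CF(\ga_0,\ga_1)$. It is odd on $\CF(\ga_1,\ga_2)$, so the Koszul rule absorbs the factor $(-1)^{|x|}$. As $x\mapsto x\cdot\Theta$ is a homotopy equivalence, the case $j=0$ follows.

For $j=1$, interchange the roles of $\al$ and $\be$, and of $\ws$ and $\zs$. That is, use a triple $(\al,\al',\be)$ whose last two circles enclose $b_1$ and $b_2$, and multiply by $\xi$ on the left.
\end{proof}

\subsection{The main theorem}

One more lemma lets us avoid identifying variables in the final result. It is an elementary form of Kn\"orrer periodicity \cite{Kn}.

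\begin{lem}\label{lem:knorrer}
Consider a special stabilization along $C$, and let $G$ be an even chain endomorphism of the stabilized complex over $\wt R$. If $GI\simeq0$ over $\ol R=\wt R/(u)$, then $G\simeq0$ over $\wt R$.
\end{lem}

\begin{proof}
Lift the given homotopy to an $\wt R$-linear map $h$ on the generators $x\theta^+$, and put $h(x\theta^-)=0$. After subtracting $[\del,h]$ from $G$, we have $G(x\theta^+)=uy_x$ for some elements $y_x$.

Put $h'(x\theta^+)=0$ and $h'(x\theta^-)=\pm y_x$, with the sign from Proposition~\ref{prop:stab}(2). After subtracting $[\del,h']$ as well, $G$ vanishes on every $x\theta^+$. It is still a chain map, so
\[0=\del G(x\theta^+)=G\del(x\theta^+)=\pm u\,G(x\theta^-).\]
Since $u$ is not a zero divisor, $G=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $m=1$, and keep the notation of Subsection~\ref{sub:move}. Identify $\mc G_2$ with $\mc G_0$, and write $I=I_0=I_2$. From now on, the $D_j$ refer to the labels of $\mc G_0$. The composition $f_1f_0$ is $\tau$, so $T_1T_0\simeq\pm t$. Lemmas~\ref{lem:move} and~\ref{lem:alg} give
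\[I\simeq\eta\,tD_2D_1I\]
for some sign $\eta$. We substitute this relation into itself, which removes $\eta$. The map $t$ is even and exchanges $X_j$ with $X_{j+2}$, so $D_jt\simeq tD_{j+2}$. Using Lemma~\ref{lem:sign}(2), we get
\begin{equation}\label{eq:loop}
I\simeq tD_2D_1\,tD_2D_1I\simeq\rho(\si)D_0D_3D_2D_1I.
\end{equation}

Put $\wt\Phi=D_1+D_3$ and $\wt\Psi=D_0+D_2$. Differentiating $\del I=I\del$ gives $\wt\Phi I=I\Phi$ and $\wt\Psi I=I\Psi$. By Proposition~\ref{prop:stab}(2), $D_0I=0$. By Lemma~\ref{lem:alg} and \eqref{eq:four}, $D_0D_3+D_3D_0\simeq-\Id$, and hence $D_0D_3I\simeq-I$. Therefore
\begin{align*}
D_0D_3D_2D_1I&=D_0D_3(\wt\Psi-D_0)(\wt\Phi-D_3)I\\
&\simeq D_0D_3I\Psi\Phi+(D_0D_3)^2I\\
&\simeq I(\Id-\Psi\Phi).
\end{align*}
The two cross terms vanish because $D_3\wt\Psi D_3\simeq-\wt\Psi D_3^2\simeq0$ and $D_0\wt\Phi I=D_0I\Phi=0$. Together with \eqref{eq:loop} and Lemma~\ref{lem:sign}(1), this gives
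\[I\simeq I\rho(\si)(\Id-\Psi\Phi).\]

Let $\pi$ be the projection of $\CF(\mc G_0)$ onto its quotient by the image of $I$. The chain map $\pi D_1I$ sends each generator $x$ to $\pm x\theta^-$, so it is an isomorphism. Thus $I$ has a left inverse which is a chain map, and we may cancel it. We get $\rho(\si)(\Id-\Psi\Phi)\simeq\Id$, and Lemma~\ref{lem:unipotent} gives $\rho(\si)\simeq\Id+\Psi\Phi$.

For larger $m$, we use induction. Stabilize along $C$ at a $w$-basepoint, and let $\wt\Phi,\wt\Psi$ be the maps of the new diagram. The derivations defining them annihilate $u$. So over $\ol R$ we again have $\wt\Phi I=I\Phi$ and $\wt\Psi I=I\Psi$. By Lemma~\ref{lem:sign}(1) and the inductive hypothesis, the map $G=\rho(\si)-\Id-\wt\Psi\wt\Phi$ satisfies $GI\simeq0$ over $\ol R$. By Lemma~\ref{lem:knorrer}, $G\simeq0$ over $\wt R$.

The formula for $\rho(\si)^q$ follows from Lemma~\ref{lem:unipotent}.
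\end{proof}

\section{Computations and consequences}\label{sec:comp}

In this section $K$ is a knot with two basepoints, whose variables are $U$ and $V$. We begin with alternating knots in $S^3$. Over $\F_2$, the following rank computation is \cite[Theorem 6.1]{Sar}, which uses a decomposition due to Petkova \cite{Pet}.

\begin{thm}\label{thm:alt}
Let $K$ be an alternating knot with symmetrized Alexander polynomial $\sum a_jv^j$ and signature $\pm2e$, where $e\geq0$. Over any field, the rank $r_j$ of $\rho(\si)-\Id$ on $\wh{\HFK}(K)$ in Alexander grading $j$ is determined by
\[\sum_j|a_j|v^j=(v^{-e}+\dots+v^e)+(v^{-1}+2+v)\sum_jr_jv^j.\]
In particular, $\rho(\si)$ has infinite order on $\wh{\HFK}(K;\Z)$ unless $K$ is the unknot or a $(2,2n+1)$ torus knot.
\end{thm}

\begin{proof}
By \cite{OSalt}, $K$ has a diagram with all generators in one $\delta$-grading, and with $|a_j|$ of them in Alexander grading $j$. There $\del=U\Phi+V\Psi$ with $\Phi$ and $\Psi$ constant matrices. So $\wh{\HFK}(K)$ is a graded module over the exterior algebra on $\Phi$ and $\Psi$. The homology of either operator is $\wh{\HF}(S^3)$, which has dimension one.

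The exterior algebra is self-injective, so the module is the sum of a free module and a module on which $\Psi\Phi=0$. The latter is a sum of zigzags, by the classification of representations of quivers of type $A$. Each zigzag contributes two to the total dimension of the two homologies, so there is exactly one. Its ends generate these homologies, and hence lie in Alexander gradings $\pm e$ \cite{OSalt}. Each free summand contributes one to the rank of $\Psi\Phi$, in its middle grading. This proves the formula.

If some $r_j$ is non-zero, then $\Id+q\Psi\Phi\neq\pm\Id$ over $\mathbb Q$ for all $q\ne0$. Otherwise $|a_j|\leq1$ for all $j$, and then $K$ is the unknot or a $(2,2n+1)$ torus knot \cite[Proposition 4.1]{OSlens}.
\end{proof}

For example, the figure-eight knot has $r_0=1$, so all the powers of its twist act differently.

Sarkar used his formula to show that $8_{20}$ and $9_{42}$ have no orientation preserving involution acting freely on the knot \cite[Section 6]{Sar}. With odd characteristics available, the idea applies to every prime.

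\begin{thm}\label{thm:sym}
Let $q$ be a power of a prime $p$. Suppose that $\Z/q$ acts smoothly on $S^3$, preserving the orientation, and that it preserves $K$ and acts freely on it. In any bigrading where $\Psi\Phi$ has rank $r>0$ on $\wh{\HFK}(K;\F_p)$, this group has dimension at least $q+r$. In particular, if $K$ is alternating, then $q\leq|a_j|-r_j$ whenever $r_j>0$.
\end{thm}

\begin{proof}
Choose the generator $h$ which rotates $K$ backwards by $1/q$ of a turn. Let $\si^{1/q}$ be the forward twist by $1/q$ of a turn, supported in an invariant tubular neighborhood and commuting with $h$. Then $h\si^{1/q}$ fixes $K$ pointwise, and its $q$-th power is $\si$.

By naturality \cite{AM} and Theorem~\ref{thm:main}, it induces an automorphism $G$ of the given group with $G^q=\pm(\Id+\Psi\Phi)$. Replacing $G$ by $-G$ if necessary, we may assume that the sign is positive. In characteristic $p$ we then have $(G-\Id)^q=\Psi\Phi$. So $G-\Id$ is nilpotent, and the ranks of its powers strictly decrease until they reach zero. Since the $q$-th power has rank $r>0$, the dimension is at least $q+r$.
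\end{proof}

The bound is attained by $4_1$, $8_{18}$ and $10_{123}$, which have periods $2$, $4$ and $5$. These knots have signature zero and monic Alexander polynomial. In the next-to-top grading they therefore have $r_j=1$, while $|a_j|=3,5,6$ respectively.

We end with closed three-manifolds. Every element of $\pi_1(Y,w)$ is represented by a knot $K$ through $w$. Setting $V=1$ turns the complex of $K$ into $\CF^-(Y,w,\mf s)$, and $\si$ becomes the diffeomorphism which pushes $w$ around $K$. Let $A_K$ count index one disks with the extra factor $n_z(\vphi)-n_w(\vphi)$. This is the usual action of the homology class of $K$, with its sign fixed by that formula. The following lifts Zemke's formula \cite{Zgraph} from $\F_2$ to $\Z$.

\begin{cor}
With the normalization of Section~\ref{sec:twist}, the class $[K]\in\pi_1(Y,w)$ acts on $\CF^-(Y,w,\mf s)$ as $\Id+A_K\Phi$, up to $\Z[U]$-linear homotopy.
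\end{cor}

\begin{proof}
At $V=1$ we have $\Psi=A_K+U\Phi$. Now apply Theorem~\ref{thm:main} and the relation $\Phi^2\simeq0$.
\end{proof}

\begin{thebibliography}{OSz04b}

\bibitem[AM25]{AM} M.~Abouzaid and C.~Manolescu, \emph{Canonical orientations in Heegaard Floer theory}, arXiv:2510.20062.

\bibitem[BK13]{BK} P.~Biran and M.~Khanevich, \emph{A Floer--Gysin exact sequence for Lagrangian submanifolds}, Comment. Math. Helv. \textbf{88} (2013).

\bibitem[JTZ21]{JTZ} A.~Juh\'asz, D.~Thurston and I.~Zemke, \emph{Naturality and mapping class groups in Heegaard Floer homology}, Mem. Amer. Math. Soc. \textbf{273} (2021), no.~1338.

\bibitem[Kn87]{Kn} H.~Kn\"orrer, \emph{Cohen--Macaulay modules on hypersurface singularities I}, Invent. Math. \textbf{88} (1987).

\bibitem[MO10]{MO} C.~Manolescu and P.~Ozsv\'ath, \emph{Heegaard Floer homology and integer surgeries on links}, arXiv:1011.1317.

\bibitem[OSz03]{OSalt} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Heegaard Floer homology and alternating knots}, Geom. Topol. \textbf{7} (2003).

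\bibitem[OSz04a]{OS} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and topological invariants for closed three-manifolds}, Ann. of Math. \textbf{159} (2004).

\bibitem[OSz04b]{OSknots} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. \textbf{186} (2004), 58--116.

\bibitem[OSz05]{OSlens} P.~Ozsv\'ath and Z.~Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology \textbf{44} (2005).

\bibitem[OSz08]{OSlinks} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks, link invariants and the multi-variable Alexander polynomial}, Algebr. Geom. Topol. \textbf{8} (2008), 615--692.

\bibitem[Per08]{Per} T.~Perutz, \emph{Hamiltonian handleslides for Heegaard Floer homology}, Proceedings of G\"okova Geometry-Topology Conference 2007 (2008).

\bibitem[Pet13]{Pet} I.~Petkova, \emph{Cables of thin knots and bordered Heegaard Floer homology}, Quantum Topol. \textbf{4} (2013).

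\bibitem[Ras03]{Ras} J.~Rasmussen, \emph{Floer homology and knot complements}, Ph.D. thesis, Harvard University, 2003.

\bibitem[Sar15]{Sar} S.~Sarkar, \emph{Moving basepoints and the induced automorphisms of link Floer homology}, Algebr. Geom. Topol. \textbf{15} (2015), 2479--2515.

\bibitem[Sei08]{Sei} P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

\bibitem[Zem15]{Zgraph} I.~Zemke, \emph{Graph cobordisms and Heegaard Floer homology}, arXiv:1512.01184.

\bibitem[Zem17]{Zquasi} I.~Zemke, \emph{Quasistabilization and basepoint moving maps in link Floer homology}, Algebr. Geom. Topol. \textbf{17} (2017), 3461--3518.

\bibitem[Zem19]{Zlink} I.~Zemke, \emph{Link cobordisms and functoriality in link Floer homology}, J. Topol. \textbf{12} (2019).

\end{thebibliography}

\end{document}
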